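# The second gravitino of N=1 vacua from SU(3)×SU(3) compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Type II reductions on $SU(3)\times SU(3)$ structures describe $N=1$ AdS$_4$ vacua as spontaneously broken phases of $N=2$ supergravity. This description assumes a finite basis of expansion forms and neglects warping. We show that its gravitino sector is exact without either assumption. In every smooth compact supersymmetric AdS$_4$ solution of type IIA or IIB supergravity with radius $L$, each Killing spinor determines a Kaluza–Klein gravitino of mass exactly $3/L$. It lies in a multiplet with two vectors of conformal dimensions 4 and 5. In type IIB this mode and its S-dual obstruct scale separation. If the one-form dual to the five-form flux is exact, the graviton masses obey $m_1^2<54/L^2$ and $m_k<Ck/L$ with an absolute constant $C$. These bounds allow D3-branes, five-branes and seven-branes.

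## 1 Introduction

Flux compactifications of type II theories are often studied through a four-dimensional action. On a manifold with $SU(3)\times SU(3)$ structure this is a gauged $N=2$ supergravity, obtained by expanding the fields on a finite set of forms [1]. Cassani and Bilal [2] proved that its $N=1$ vacuum conditions coincide with the pure spinor equations of [3], after these have been paired with the expansion forms and integrated.

Their correspondence takes the existence of the forms as a hypothesis, and treats the warp factor and the dilaton as constant. It also concerns the vacuum alone. It does not say whether the broken second supersymmetry corresponds to a mode of the ten-dimensional theory.

Later work addressed these points in part. Koerber and Martucci [4] obtained the warped equations from an $N=1$ description with infinitely many fields. Partial supersymmetry breaking was studied in a specific model in [5]. Some $N=2$ reductions are known to be consistent truncations [6], and there is now a general theory of these [7], which requires constant singlet intrinsic torsion.

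Kaluza–Klein (KK) spectra can be computed for vacua that uplift from maximal gauged supergravity [8, 9]. For Freund–Rubin vacua of eleven-dimensional supergravity, massless fields are known to have massive "shadows" of fixed dimension, gravitini among them [10]. This is the closest precedent for our main result. For arbitrary warping and fluxes, the standard tool is the spin-2 operator of [11].

In this paper we extend the correspondence of [2] from the vacuum conditions to the gravitino masses, and we remove its hypotheses. Write the cosmological constant as $-3\mu^2$, with $\mu=1/L$, and let $e^A$ be the string frame warp factor.

In section 2 we derive the mass operator for spin-3/2 modes on any warped type II background.

In section 3 we first show that, on a compact solution, one integrated equation for this operator implies the pure spinor equations at every point. This step is a variant of the Lichnerowicz-type theorems of [13]. We then prove the main result: *if $(\eta^1,\eta^2)$ is the internal Killing spinor, then $e^{2A}(\eta^1,-\eta^2)$ is the wavefunction of a gravitino of mass $3\mu$.* The $2\times2$ gravitino mass matrix of the $N=2$ theory is therefore an exact block of the full KK operator. We also identify the multiplet of this gravitino. To our knowledge, these states have previously been found only in particular classes of backgrounds.

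In section 4 we apply the result to scale separation in type IIB. The general bounds of [14] involve geometric data such as the diameter or the Cheeger constant. Obstructions free of such data have been argued for $N\ge2$ in four dimensions [15], and obtained from spinor bilinears for AdS$_5$ [16]. Both settings have a continuous R-symmetry. In eleven dimensions, by contrast, smooth supersymmetric AdS$_4$ solutions with an arbitrarily large gap have recently been constructed [17]. Our bounds need only $N=1$ supersymmetry and depend only on $\mu$.

Section 5 contains the conclusions. Appendix A gives our conventions, and appendices B and C contain two computations used in the text.

## 2 Warped backgrounds and their gravitino spectrum

### 2.1 Ten-dimensional equations and fermionic shifts

We consider AdS-invariant solutions of the bosonic type II equations, with string frame metric and democratic RR field
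$$
ds^2=e^{2A}ds^2(\mathrm{AdS}_4)+ds^2(M_6),\qquad F^{\rm tot}=F+vol_4\wedge e^{4A}F^{\rm el}. \tag{2.1}
$$
The manifold $M_6$ is connected. The fields $\phi$, $H$ and $F=\sum_nF_n$ are internal, and $F^{\rm el}_{6-n}=\pm*F_n$ by self-duality. A Romans mass is allowed.

For functions $f$ and one-forms $v$ on $M_6$ we define
$$
d\nu=e^{2A-2\phi}vol_6,\quad |v|_A^2=e^{2A}v^mv_m,\quad \mathrm{div}\,v=e^{-2A+2\phi}\nabla^m(e^{4A-2\phi}v_m),\quad \mathcal Lf=\mathrm{div}\,df. \tag{2.2}
$$
The KK gravitons are the solutions of $-\mathcal Lf=m^2f$ [11], with $m^2=\Delta(\Delta-3)\mu^2$. The spacetime components of the Einstein equation read
$$
4\mathcal LA+12\mu^2=e^{2A+2\phi}|F|^2. \tag{2.3}
$$

We take the fermionic equations from section 2.1 of [12]. The gravitini $\psi_M$, the modified dilatini $\rho$ and the supersymmetry parameters $\epsilon$ are doublets, on which $\sigma=\mathrm{diag}(1,-1)$ acts. Forms act on spinors through the Clifford map. Set
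$$
D_M=\nabla_M-\tfrac18\sigma H_{MNP}\Gamma^{NP},\qquad \mathbb D=\Gamma^M\nabla_M-d\phi-\tfrac14\sigma H,
$$
$$
\mathbb F=\frac{e^\phi}{16}\sum_n\tau_nF^{\rm tot}_n,\qquad \tau_n=\begin{pmatrix}0&1\\(-1)^{[(n+1)/2]}&0\end{pmatrix}.
$$
The supersymmetry variations and the linear equations of motion are
$$
\delta\psi_M=D_M\epsilon+\mathbb F\,\Gamma_M\epsilon,\qquad \delta\rho=\mathbb D\epsilon, \tag{2.4}
$$
$$
\mathbb D\psi_M+\tfrac12\sigma H_{NM}{}^P\Gamma^N\psi_P-D_M\rho=\Gamma^N\,\mathbb F\,\Gamma_M\psi_N, \tag{2.5}
$$
$$
(D^M-2\partial^M\phi)\psi_M-\mathbb D\rho=\mathbb F\rho. \tag{2.6}
$$

By self-duality and chirality, the two terms of $F^{\rm tot}$ contribute equally to these equations. We may therefore replace $\mathbb F$ by $sP$, where $s=+1$ in IIA, $s=-1$ in IIB, and
$$
P=s\,\frac{e^\phi}{8}\sum_n\tau_nF_n. \tag{2.7}
$$
For a flat spacetime index $a$ one has $\mathbb F\,\Gamma_a=\Gamma_aP$. On internal spinors (see appendix A),
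$$
P^T=P,\qquad P^\dagger=sP,\qquad \sigma P=-P\sigma. \tag{2.8}
$$
We will use the two internal operators
$$
\mathcal D=\gamma^m\nabla_m+2\,dA-d\phi-\tfrac14\sigma H,\qquad T=P+\tfrac12dA. \tag{2.9}
$$

Let $\chi=(\chi^1,\chi^2)$ be a doublet of internal Weyl spinors, of opposite chiralities in IIA and equal chiralities in IIB. For a positive chirality spacetime spinor $\zeta$ we write
$$
[\zeta,\chi]=\zeta\otimes\chi+\text{c.c.},\qquad \tilde\chi=\mu e^{-A}\chi^*.
$$
Take $\epsilon=[\zeta,\chi]$ with $\hat\nabla_a\zeta=\frac\mu2\gamma_a\zeta^*$, where hats refer to the unwarped AdS$_4$. Then (2.4) gives $\delta\psi_a=\Gamma_a[\zeta,\lambda]$, $\delta\rho=[\zeta,r]$ and $\delta\psi_m=[\zeta,\kappa_m]$, with
$$
\lambda=T\chi+\tfrac12\tilde\chi,\qquad r=\mathcal D\chi+2\tilde\chi,\qquad \kappa_m=D_m\chi+P^\dagger\gamma_m\chi. \tag{2.10}
$$
A nonzero doublet $\eta$ with $\lambda=r=\kappa_m=0$ is a *Killing spinor*. By [3], these conditions are equivalent to the warped pure spinor equations together with the conditions on the spinor norms.

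We will need the norms. Since $\sigma T$ is antisymmetric, $\eta^T\sigma\lambda=0$ gives $|\eta^1|=|\eta^2|$. From $\kappa_m=0$ we get $\partial_m(\eta^\dagger\eta)=-\eta^\dagger(P^\dagger\gamma_m+\gamma_mP)\eta$. By $\mathrm{Re}\,\eta^\dagger\gamma_m\lambda=0$, this equals $\partial_mA\;\eta^\dagger\eta$. So we can normalize
$$
|\eta^1|^2=|\eta^2|^2=e^A. \tag{2.11}
$$

### 2.2 The mass operator

A spin-3/2 field of mass $m$ on AdS$_4$ is a positive chirality vector-spinor obeying
$$
\gamma^a\hat\psi_a=\hat\nabla^a\hat\psi_a=0,\qquad \gamma^b\hat\nabla_b\hat\psi_a=m\,\hat\psi_a^*. \tag{2.12}
$$
Its conformal dimension is $\Delta=\frac32+m/\mu$. The gauge field of an unbroken supersymmetry has $m=\mu$, and only at this value can a solution of (2.12) be pure gauge.

We insert in (2.5) and (2.6) the ansatz
$$
\psi_a=e^{-A}[\hat\psi_a,\chi],\qquad \psi_m=0,\qquad \rho=0. \tag{2.13}
$$
By (A.1), every term of (2.6) and of the internal components of (2.5) is proportional to $\Gamma^a\psi_a$ or to $\hat\nabla^a\psi_a$. These equations are therefore satisfied.

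In the spacetime components of (2.5), the right hand side is $P\,\Gamma^b\Gamma_a\psi_b=2P\psi_a$. They reduce to $me^{-2A}\chi^*+(\mathcal D-2P)(e^{-A}\chi)=0$, that is
$$
\boxed{\;\mathcal M\chi=m\,\chi^*,\qquad \mathcal M=-e^A(\mathcal D-2T).\;} \tag{2.14}
$$
No mode has been truncated: each solution of (2.14) solves all the linearized ten-dimensional equations.

The matrices $\gamma_m$ are antisymmetric, while $\sigma H$ and $P$ are symmetric. Hence
$$
\chi^T\mathcal M\chi'-\chi'^T\mathcal M\chi=-e^{-A+2\phi}\,\nabla_m\big(e^{2A-2\phi}\chi^T\gamma^m\chi'\big). \tag{2.15}
$$
On a compact $M_6$, the real-linear elliptic operator $\chi\mapsto(\mathcal M\chi)^*$ is thus self-adjoint for the norm
$$
\|\chi\|^2=\int e^{A-2\phi}\chi^\dagger\chi\;vol_6.
$$
It has an orthonormal basis of eigenspinors. Since $\chi\to i\chi$ reverses the eigenvalue, the spectrum consists of pairs $\pm m$.

## 3 N=1 vacuum conditions

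In this section $M_6$ is smooth and compact.

### 3.1 From one integrated equation to the pure spinor equations

In appendix B we prove that, for every doublet $\chi$,
$$
3\big(\|\mathcal M\chi\|^2-\mu^2\|\chi\|^2\big)=\int e^{3A-2\phi}\Big(2\kappa_m^\dagger\kappa^m+|r-4\lambda|^2\Big)vol_6. \tag{3.1}
$$
This is the untruncated form of the identity relating the potential of a gauged supergravity to its fermionic shifts. It shows that all gravitino masses satisfy $m\ge\mu$. From (2.10) we also have
$$
e^{-A}\mathcal M\chi=\tilde\chi-r+2\lambda. \tag{3.2}
$$

Suppose that $\|\mathcal M\chi\|=\mu\|\chi\|$. The spectral decomposition gives $\chi=\chi_1+i\chi_2$, where $\chi_1$ and $\chi_2$ solve (2.14) with $m=\mu$. For each of them, (3.2) gives $r=2\lambda$, while (3.1) gives $\kappa_m=0$ and $r=4\lambda$. All their shifts therefore vanish. Conversely, by (3.2), a Killing spinor has mass $\mu$. We conclude that
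$$
\boxed{\;\|\mathcal M\chi\|=\mu\|\chi\|\iff\chi\text{ is a complex linear combination of Killing spinors.}\;} \tag{3.3}
$$
On a solution of the bosonic equations, this single integrated condition implies the warped pure spinor equations at every point.

### 3.2 The second gravitino

Consider the operator
$$
S=e^{2A}\sigma.
$$
We have $\mathcal DS=S(\mathcal D+2\,dA)$. By (2.8), we also have $TS=S(-T+dA)$. The terms in $dA$ cancel in the combination $\mathcal D-2T$, so
$$
\mathcal M\,S=-e^A\,S\,(\mathcal D+2T). \tag{3.4}
$$
Conjugation by $S$ thus reverses the sign of $T$ in the mass operator and changes nothing else.

For a Killing spinor, (2.10) gives $\mathcal D\eta=-2\tilde\eta$ and $2T\eta=-\tilde\eta$. The two contributions are subtracted in (2.14) and added in (3.4). Therefore
$$
\boxed{\;\mathcal M\,\eta=\mu\,\eta^*,\qquad \mathcal M\,(S\eta)=3\mu\,(S\eta)^*.\;} \tag{3.5}
$$
By (2.11) the two wavefunctions are orthogonal at every point:
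$$
\eta^\dagger S\eta=e^{2A}\big(|\eta^1|^2-|\eta^2|^2\big)=0. \tag{3.6}
$$

Since $S$ is invertible, we have proved the following.

*Every smooth compact AdS$_4$ solution of type IIA or IIB supergravity with $N$ independent Killing spinors has at least $N$ KK gravitini of mass $3\mu$, that is of dimension $\Delta=9/2$. This holds for arbitrary warp factor, dilaton and fluxes.*

Equation (3.5) is local, so it also holds away from brane sources. The mode is then normalizable if $\int e^{4A}d\nu$ is finite. An orientifold projection exchanges the two entries of the doublet and so anticommutes with $\sigma$. It keeps $\eta$ and removes $S\eta$.

### 3.3 Matching with the N=2 effective action

In the type IIA reduction of [2], the gravitino mass matrix in our normalization is
$$
\mathsf M=c\begin{pmatrix}\mathcal P^1-i\mathcal P^2&-\mathcal P^3\\-\mathcal P^3&-(\mathcal P^1+i\mathcal P^2)\end{pmatrix},\qquad c=ie^{K_+/2-\varphi}.
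$$
Here $\mathcal P^x$ are the Killing prepotentials, $K_+$ is the Kähler potential of the vector multiplets and $\varphi$ is the four-dimensional dilaton. The unbroken supersymmetry is selected by a vector $(\bar a,b)$. For real $\mu$, the gravitino and hyperino conditions of section 4.2 of [2] give
$$
\tfrac12c\,a\,(\mathcal P^1-i\mathcal P^2)=c\,\bar b\,\mathcal P^3=\mu\bar a,\qquad -\tfrac12c\,\bar b\,(\mathcal P^1+i\mathcal P^2)=c\,a\,\mathcal P^3=\mu b.
$$
Substituting, we find
$$
\mathsf M\begin{pmatrix}a\\ \bar b\end{pmatrix}=\mu\begin{pmatrix}\bar a\\ b\end{pmatrix},\qquad
\mathsf M\begin{pmatrix}a\\ -\bar b\end{pmatrix}=3\mu\begin{pmatrix}\bar a\\ -b\end{pmatrix}. \tag{3.7}
$$
This is (3.5). At an $N=1$ vacuum, $\mathsf M$ is the restriction of $\mathcal M$ to the plane spanned by $\eta$ and $S\eta$, and this plane does not mix with any other KK mode.

For constant $A$ the plane is the spinor ansatz of [1, 2]. Warping changes it only by the relative factor $e^{2A}$. It exists whether or not $M_6$ admits a finite basis of expansion forms.

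### 3.4 The massive multiplet

The fluctuations of a supersymmetric vacuum form unitary multiplets of $OSp(4|1)$. By the classification in [18] (see table 1 of [9]), a massive spin-3/2 field lies either in a graviton multiplet or in a gravitino multiplet. In the first case supersymmetry maps it to a nonzero spin-2 fluctuation.

The variation of the spacetime metric is proportional to $\bar\epsilon\,\Gamma_{(a}\psi_{b)}$. For the mode (2.13) its internal factor is $\eta^\dagger\chi$, which vanishes for $\chi=S\eta$ by (3.6). The mode therefore lies in a gravitino multiplet, with content
$$
(\Delta,\text{spin})=(4,1)\oplus(\tfrac92,\tfrac32)\oplus(\tfrac92,\tfrac12)\oplus(5,1). \tag{3.8}
$$

The last entry can be constructed directly, without using supersymmetry. Let $\hat B$ be a two-form on AdS$_4$ with $d*_4\hat B=0$. Keep the metric and dilaton fixed, and set
$$
\delta B=e^{4A}\hat B,\qquad \delta F^{\rm tot}=\delta B\wedge F+\text{dual}. \tag{3.9}
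$$
The profile $e^{4A}$ is the one familiar from the noncommutative deformation of AdS$_5\times S^5$ [19].

The dual term in (3.9) is $\pm*_4\hat B\wedge e^{4A}F^{\rm el}$. It is closed under $d-H\wedge$ by the background RR equations, so the linearized RR equations hold. The Einstein and dilaton equations receive no linear terms. Indeed, $\delta H$ has at least two spacetime legs and $H$ has none, while $\delta F^{\rm tot}$ has two and $F^{\rm tot}$ has zero or four.

It remains to check the $B$-field equation. Contracted with an arbitrary two-form $\beta$, it reads [12]
$$
\tfrac12\beta^{NP}\nabla^M(e^{-2\phi}H_{MNP})=\tfrac12(\beta\wedge F^{\rm tot})\cdot F^{\rm tot}.
$$
On the right, each of the two terms of $\delta F^{\rm tot}$ contributes $\frac12|F|^2\,\beta\cdot\delta B$. The cross terms are proportional to $F\cdot F^{\rm el}$, hence to the Mukai pairing $\langle F,F\rangle$, which vanishes by antisymmetry. The mixed components of the equation then reduce to $d*_4\hat B=0$, and the internal ones are trivial. The spacetime components give
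$$
\hat\nabla^c(d\hat B)_{cab}=\big(e^{2A+2\phi}|F|^2-4\mathcal LA\big)\hat B_{ab}=12\mu^2\hat B_{ab}, \tag{3.10}
$$
where we used (2.3).

So $*_4d\hat B$ is a Proca field with $(\Delta-1)(\Delta-2)=12$, that is $\Delta=5$. This confirms the last entry of (3.8). It also shows that this state is present in non-supersymmetric vacua.

A further check comes from the $G_2$- and $SU(3)$-invariant $N=1$ vacua of massive IIA on $S^6$. By eq. (1.1) of [9], a singlet gravitino multiplet at KK level $n$ has lowest dimension $1+\sqrt{4+\frac56n(n+5)}$. For $n=1$ this equals 4, in agreement with (3.8).

## 4 Type IIB vacua and the Kaluza–Klein scale

### 4.1 The S-dual gravitino

The operator $S$ is not invariant under S-duality, so in type IIB we expect a further mode of the same mass. Write $P=P_1+P_3+P_5$ according to the form degree, and set $h=\frac14\sigma H$. For an $n$-form $C$ one has $\gamma^mC\gamma_m=(-1)^n(6-2n)C$. The equation $\gamma^m\kappa_m-r+4\lambda=0$ is then the usual dilatino condition
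$$
(d\phi-2h+8P_1+4P_3)\,\eta=0. \tag{4.1}
$$

Let $S'=e^{2A-\phi}\sigma_1$. The Pauli matrix $\sigma_1$ commutes with $P_3$ and anticommutes with $h$, $P_1$ and $P_5$. Hence
$$
\mathcal MS'=-e^AS'\,(\mathcal D+2T-d\phi+2h-4P_3).
$$
With (4.1) this gives $\mathcal M(S'\eta)=3\mu S'\eta^*-e^AF_1\,S\eta$. Locally $F_1=dC_0$, and
$$
\mathcal M(C_0S\eta)=3\mu C_0S\eta^*-e^AF_1\,S\eta.
$$
It follows that $(S'-C_0S)\eta$ is a local solution of (2.14) with mass $3\mu$.

Now introduce the real bilinears
$$
w=e^{3A-\phi}\,\mathrm{Im}(\eta^{1\dagger}\eta^2),\qquad z_m=e^{2A-\phi}\,\mathrm{Im}(\eta^{1T}\gamma_m\eta^2). \tag{4.2}
$$
Insert the two modes of mass $3\mu$ in (2.15) and take the imaginary part. The potential $C_0$ drops out, and we obtain
$$
\mathrm{div}\,z=6\mu\,w. \tag{4.3}
$$

Let $E=e^{4A-\phi}$, the fourth power of the Einstein frame warp factor. In appendix C we derive
$$
dw+3\mu z=K,\qquad |z|_A^2+w^2=E^2,\qquad\text{where }K=\pm e^{4A}*F_5. \tag{4.4}
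$$
The first relation is the one-form component of a pure spinor equation. The sign of $K$ depends on the orientation and plays no role.

If $F_5=0$, these equations give
$$
-\mathcal Lw=18\mu^2w. \tag{4.5}
$$
Moreover $w$ cannot vanish identically, since then $z$ and $E$ would vanish too. *A smooth compact supersymmetric IIB vacuum without five-form flux therefore has a KK graviton of dimension exactly 6.*

To treat $F_5\neq0$ we use the dilaton equation
$$
\mathcal L\phi=e^{2A}\big(e^{2\phi}|F_1|^2+\tfrac12e^{2\phi}|F_3|^2-\tfrac12|H|^2\big).
$$
Subtracting it from (2.3), we find
$$
\mathcal L\ln E+12\mu^2=e^{2A}\big(e^{2\phi}|F_5|^2+\tfrac12e^{2\phi}|F_3|^2+\tfrac12|H|^2\big)\ \ge\ \frac{|K|_A^2}{E^2}. \tag{4.6}
$$

### 4.2 The lightest massive graviton

We now allow sources, and $M_6$ denotes the smooth part of the internal space. We also allow $SL(2,\mathbb Z)$ monodromies. They leave $E$, $K$, $\nu$ and $|\cdot|_A$ invariant. They rotate the unit-normalized doublet by $SO(2)$, so they also leave $w$ and $z$ invariant. We make two assumptions.

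**(a)** The measure $\nu$ is finite and $E$ is bounded. There are compactly supported Lipschitz functions $0\le\theta_n\le1$ with $\theta_n\to1$ pointwise and $\int|d\theta_n|_A^2\,d\nu\to0$.

**(b)** The one-form $K$, which is closed by the five-form equation, is exact.

Assumption (b) holds if $b_1(M_6)=0$ or if $F_5=0$. Assumption (a) is automatic on a smooth compact space.

Assumption (a) also holds on a compact space whose singularities are modelled on the flat D3, $(p,q)$ five-brane or $(p,q)$ seven-brane solutions. For a D$p$-brane with harmonic function $U$, one has $E=U^{(p-7)/4}$ and $d\nu\propto U\,d^{9-p}x_\perp$. The Dirichlet integral of a radial cutoff is the flat one in $9-p\ge2$ dimensions, and can be made arbitrarily small. The $(p,q)$ branes follow by duality. AdS$_4$ solutions with five-brane sources were constructed in [20].

Let $0=m_0^2\le m_1^2\le\dots$ be the min-max values of the quotient $\int|df|_A^2\big/\int f^2$. They are the eigenvalues of $-\mathcal L$ up to the threshold of any essential spectrum, and equal that threshold afterwards. In the rest of this section integrals are taken with $d\nu$, and one-forms are contracted with $e^{2A}g^{mn}$. All our test functions are bounded, so by (a) they can be approximated by functions that vanish near the sources.

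Set
$$
I=\int E^2,\qquad Z=\int|z|_A^2,\qquad W=\int w^2=I-Z.
$$
Multiplying (4.6) by $\theta_n^2E^2$ and integrating by parts gives
$$
\int\theta_n^2\big(2|dE|_A^2+|K|_A^2\big)\le12\mu^2I+2\sup E\,\Big(\int|d\theta_n|_A^2\Big)^{1/2}\Big(\int\theta_n^2|dE|_A^2\Big)^{1/2}.
$$
The left hand side therefore stays bounded, and in the limit
$$
\int\big(2|dE|_A^2+|K|_A^2\big)\le12\mu^2I. \tag{4.7}
$$
In the same way, (4.3) implies
$$
\int z\cdot df=-6\mu\int wf \tag{4.8}
$$
for every bounded, locally Lipschitz $f$ with $df$ square integrable.

By (4.4) and (4.7) we may take $f=w$. This gives
$$
6\mu W=3\mu Z-\int z\cdot K\le3\mu Z+\mu\sqrt{12\,IZ}.
$$
In terms of $t=Z/I$, the inequality reads $6\le9t+\sqrt{12t}$. It fails for $t\le2/5$, so
$$
Z>\tfrac25I,\qquad W<\tfrac32Z. \tag{4.9}
$$

By (b) and (4.4), $z=du$ for some function $u$. Let $u_R$ be $\max(-R,\min(u,R))$ minus its mean value. Then (4.8) gives
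$$
\int|du_R|_A^2=\int z\cdot du_R\le6\mu\sqrt W\Big(\int u_R^2\Big)^{1/2}.
$$
The Rayleigh quotient of $u_R$ is thus at most $36\mu^2W/\int|du_R|_A^2$, which tends to $36\mu^2W/Z$ as $R\to\infty$. With (4.9) we conclude that, under (a) and (b),
$$
\boxed{\;m_1^2<54\,\mu^2,\qquad\text{equivalently}\qquad\Delta_1<9.\;} \tag{4.10}
$$

### 4.3 The tower

A single light graviton could be due to a thin neck in $M_6$, and would not by itself signal a tower. We now bound all the $m_k$ using test functions with disjoint supports, in the spirit of [21]. Set $\mu=1$, and for $Q\subset M_6$ call $Z(Q)=\int_Q|z|_A^2$ its weight.

Fix $k\ge1$ and $\delta=1/(810k)$. Partition $M_6$ into the cells
$$
Q_{ij}=\Big\{\,i\le\frac{\ln E}{\delta}<i+1,\quad j\le\frac{u}{\delta e^{i\delta}}<j+1\,\Big\},\qquad i,j\in\mathbb Z.
$$

We first show that each cell has small weight. Apply (4.8) to $f=g(u)\,q(E)$, where
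$$
g(u)=\min\big(\max(u-j\delta e^{i\delta},0),\,\delta e^{i\delta}\big),\qquad q(E)=\min(Ee^{-i\delta},1).
$$
One has $|f|\le\delta E$ and $|gq'|\le\delta$. Also $g'q\ge0$ everywhere, and $g'q=1$ on $Q_{ij}$ up to a set of zero weight. Using $|z|_A\le E$, $|w|\le E$ and (4.7), we find
$$
Z(Q_{ij})\le\int g'q\,|z|_A^2\le\delta\int\big(E|dE|_A+6E^2\big)\le(\sqrt6+6)\,\delta I<\varepsilon,\qquad \varepsilon:=\frac{I}{90k}. \tag{4.11}
$$

Divide the cells into nine classes according to $(i,j)$ modulo 3. By (4.9), one class has total weight larger than $2I/45=4k\varepsilon$. Adding its cells one at a time and using (4.11), we can form $2k$ disjoint finite families, each of weight between $\varepsilon$ and $2\varepsilon$.

Let $\Theta$ be the continuous function that equals 1 on $[0,1]$, vanishes outside $(-1,2)$ and is linear in between. To each family we associate
$$
f=E\sum_{(i,j)\in\text{family}}\Theta\Big(\frac{\ln E}\delta-i\Big)\,\Theta\Big(\frac u{\delta e^{i\delta}}-j\Big).
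$$
Different terms in the same class are nonzero on disjoint sets. Where the term $(i,j)$ is nonzero, $E<e^{(i+2)\delta}<2e^{i\delta}$. It follows that
$$
\int f^2\ge\varepsilon,\qquad |df|_A\le\frac2\delta\big(|dE|_A+E\big).
$$

By (4.7), $\int(E^2+|dE|_A^2)\le7I$. For at least $k+1$ of the $2k$ functions, the set $\{f\ne0\}$ contributes at most $7I/k$ to this integral. Their Rayleigh quotients are at most
$$
\frac8{\delta^2}\cdot\frac{7I}{k\varepsilon}=\frac{5040}{\delta^2}.
$$
The same bound holds on their span, because they are nonzero on disjoint sets. The min-max principle gives $m_k\le\sqrt{5040}\cdot810\,k$. Restoring $\mu$,
$$
\boxed{\;m_k<6\times10^4\;k\,\mu\qquad\text{for all }k\ge1.\;} \tag{4.12}
$$

To summarize: *no family of supersymmetric IIB AdS$_4$ vacua satisfying (a) and (b) is parametrically scale separated.* The bounds do not depend on the flux quanta, the number of branes or the gradient of the warp factor.

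## 5 Conclusions

The correspondence of [2] treats an $N=1$ vacuum as a broken phase of an $N=2$ theory, under assumptions that few internal spaces are known to satisfy. We have shown that the massive gravitino multiplet required by this picture is present in every smooth compact supersymmetric AdS$_4$ solution of type II supergravity. Its mass is exactly the one given by the $N=2$ vacuum conditions. Unless an orientifold removes it, it cannot be made heavy compared with the AdS scale. In type IIB, under (a) and (b), the same mode forces a whole tower of gravitons to stay at that scale.

The results concern classical supergravity and its linearized spectrum. We do not claim that the multiplet (3.8) extends to a nonlinear consistent truncation, and we obtain no spin-2 bound in type IIA. The bounds of section 4 do not cover O3- or O5-planes, near which $E$ is unbounded, nor backgrounds in which $e^{4A}*F_5$ has a nonzero period. We have not tried to optimize the constants in (4.10) and (4.12).

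## A Notation and conventions

Indices $M,N$ are ten-dimensional, $a,b$ are flat spacetime indices and $m,n$ are internal. The signature is mostly plus. An $n$-form $C$ acts on spinors as $\frac1{n!}C_{M_1\dots M_n}\Gamma^{M_1\dots M_n}$. Its norm is $|C|^2=\frac1{n!}C_{M_1\dots M_n}C^{M_1\dots M_n}$, and $|F|^2=\sum_n|F_n|^2$.

We take $\Gamma_a=\gamma_a\otimes1$ and $\Gamma_m=\gamma_5\otimes\gamma_m$. As in [2], the $\gamma_a$ are real, while $\gamma_5$ and the $\gamma_m$ are imaginary and hermitian. An internal form $C$ acts as $C[\zeta,\chi]=[\zeta,C\chi]$. For a real internal $n$-form,
$$
C^T=(-1)^{[(n+1)/2]}C,\qquad C^*=(-1)^nC,
$$
which gives (2.8).

The spacetime covariant derivatives of a spinor $\epsilon$ and a vector $V$ are
$$
\begin{aligned}
\nabla_b\epsilon&=e^{-A}\hat\nabla_b\epsilon+\tfrac12\Gamma_b\,dA\,\epsilon,\\
\nabla_bV_a&=e^{-A}\hat\nabla_bV_a+\eta_{ab}\,\partial^mA\,V_m,\\
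\nabla_bV_m&=e^{-A}\hat\nabla_bV_m-\partial_mA\,V_b.
\end{aligned} \tag{A.1}
$$

## B Proof of the identity (3.1)

On a bosonic solution, any supersymmetry variation solves the linear fermionic equations. We may therefore insert $\psi_a=\Gamma_a[\zeta,\lambda]$, $\psi_m=[\zeta,\kappa_m]$ and $\rho=[\zeta,r]$ in (2.5) and (2.6). From (A.1),
$$
\nabla_b\psi_a=\tfrac12\Gamma_a\Gamma_b[\zeta,\tilde\lambda]-\tfrac12\Gamma_b\Gamma_a[\zeta,dA\,\lambda]+\eta_{ab}[\zeta,\partial^mA\,\kappa_m].
$$
Equation (2.6) and the spacetime components of (2.5) become, respectively,
$$
(D^m+4\partial^mA-2\partial^m\phi)\kappa_m=(\mathcal D+P^\dagger)r+2\tilde r+2\,dA\,\lambda-2\tilde\lambda, \tag{B.1}
$$
$$
(\partial^mA+\gamma^mP)\kappa_m=(\mathcal D-2P^\dagger)\lambda+\tilde\lambda+\tfrac12dA\,r+\tfrac12\tilde r. \tag{B.2}
$$

Let $(\xi,\xi')=\mathrm{Re}\int e^{3A-2\phi}\xi^\dagger\xi'\,vol_6$. Integrating by parts, and using that $H$ is antihermitian, one finds
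$$
(\chi,\mathcal D\xi)=-\big((\mathcal D-dA)\chi,\xi\big),\qquad(\chi,\tilde\xi)=(\tilde\chi,\xi),
$$
$$
(\kappa_m,\kappa^m)=\big(\chi,\;\gamma^mP\kappa_m-(D^m+3\partial^mA-2\partial^m\phi)\kappa_m\big).
$$
The second entry in the last line is the left hand side of (B.2) minus that of (B.1). Moving all operators onto $\chi$ and then using (2.10), we obtain
$$
\begin{aligned}
(\kappa_m,\kappa^m)&=\big(3\tilde\chi-(\mathcal D+2T)\chi,\ \lambda\big)+\big((\mathcal D-T)\chi-\tfrac32\tilde\chi,\ r\big)\\
&=(6\tilde\chi-r-2\lambda,\ \lambda)+(r-\lambda-3\tilde\chi,\ r).
\end{aligned}
$$
Therefore
$$
2(\kappa_m,\kappa^m)+(r-4\lambda,r-4\lambda)=3(r-2\lambda,r-2\lambda)-6(\tilde\chi,r-2\lambda).
$$
By (3.2), the right hand side equals $3\|\mathcal M\chi\|^2-3\mu^2\|\chi\|^2$. This proves (3.1).

## C Type IIB bilinears

Here we derive (4.4). Let $\omega=\sigma\sigma_1$, so that $\tau_1=\tau_5=\omega$ and $\tau_3=\sigma_1$. The matrices $h$ and $P_n$ are antihermitian. The matrix $\omega$ commutes with $P_1$ and $P_5$, and anticommutes with $h$ and $P_3$.

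The condition $\kappa_m=0$ reads $\nabla_m\eta=\frac12\{\gamma_m,h\}\eta+P\gamma_m\eta$. It gives
$$
\partial_m(\eta^\dagger\omega\eta)=\eta^\dagger\omega\big(\{\gamma_m,h+P_3\}+[P_1+P_5,\gamma_m]\big)\eta. \tag{C.1}
$$
Subtracting half of (4.1) from $3\lambda=0$ gives
$$
\big(\tfrac12d(3A-\phi)+h+P_3-P_1+3P_5\big)\eta=-\tfrac32\tilde\eta.
$$
Multiply this by $\eta^\dagger\omega\gamma_m$ and subtract the complex conjugate:
$$
\eta^\dagger\omega\big(\partial_m(3A-\phi)+\{\gamma_m,h+P_3\}+[P_1-3P_5,\gamma_m]\big)\eta=-6i\mu e^{-A}\,\mathrm{Im}(\eta^{1T}\gamma_m\eta^2). \tag{C.2}
$$
Since $\eta^\dagger\omega\eta=2i\,\mathrm{Im}(\eta^{1\dagger}\eta^2)$, equations (C.1) and (C.2) combine to
$$
\partial_mw+3\mu z_m=-2i\,e^{3A-\phi}\,\eta^\dagger\omega[P_5,\gamma_m]\eta.
$$
Now $\omega P_5=\frac18e^\phi F_5$, and on a Weyl spinor $[F_5,\gamma_m]=\pm2i(*F_5)_m$. With (2.11), the right hand side equals $\pm e^{4A}(*F_5)_m$. This is the first relation in (4.4).

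For the second relation, note that $\sigma_1\gamma_m$, $\sigma_1h$, $\sigma_1P_1$ and $\sigma_1P_5$ are antisymmetric. Multiplying (4.1) by $\eta^T\sigma_1$ therefore gives $\eta^T\sigma_1P_3\eta=0$. Then $\eta^T\sigma_1\lambda=0$ reduces to $\mathrm{Re}(\eta^{1\dagger}\eta^2)=0$.

By the Fierz identity for two Weyl spinors of equal chirality, $v_m=\eta^{1T}\gamma_m\eta^2$ satisfies
$$
v^mv_m=0,\qquad v^m\bar v_m=2\big(|\eta^1|^2|\eta^2|^2-|\eta^{1\dagger}\eta^2|^2\big).
$$
Hence $|\mathrm{Im}\,v|^2=e^{2A}-(\mathrm{Im}\,\eta^{1\dagger}\eta^2)^2$. Multiplying by $e^{6A-2\phi}$ gives $|z|_A^2=E^2-w^2$.
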